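\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\pt}{\partial_t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}

\title[Critical power and sharp lifespan]{Critical power and sharp lifespan for semilinear wave equations with critical space dependent damping and potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $u_{tt}-\Delta u+Du_t+Vu=|u|^p$ with radial coefficients that behave like $d_\infty/|x|$ and $v_\infty/|x|^2$ at infinity. Lai, Liu, Tu and Wang conjectured a formula for the critical power $p_c$ and proved blow-up on an interval $p_0<p<p_c$. We prove blow-up, with upper bounds for the lifespan, for all $1<p\le p_c$ when $D=O(|x|^{\theta-2})$ at the origin for some $\theta>0$. For nonnegative coefficients of symbol type and of any size, we prove matching lower bounds, and global existence for $p_c<p<1+4/(n-1)$. These hold for radial data in every dimension $n\ge2$, and for arbitrary data when $p>2$.
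\end{abstract}

\maketitle

\section{Introduction}

This paper determines how long small solutions of a semilinear wave equation survive when damping and potential decay at the scale-invariant rates. For $n\ge2$, $p>1$ and $r=|x|$, the problem is
\begin{equation}\label{main}
\begin{cases}
u_{tt}-\Delta u+D(r)u_t+V(r)u=|u|^p,& t>0,\ x\in\R^n,\\
u(0)=\e f,\quad u_t(0)=\e g,
\end{cases}
\end{equation}
with smooth real data supported in $B_R=\{r\le R\}$, $R\ge1$. Write
\[
\rho(v)=\sqrt{\big(\tfrac{n-2}2\big)^2+v}-\tfrac{n-2}2,\qquad \rho_0=\rho(v_0),\quad \rho_\infty=\rho(v_\infty).
\]
Our standing assumptions are the following.
\begin{itemize}
\item[\bf A1.] $D,V\in C(0,\infty)$ and $V\ge0$.
\item[\bf A2.] On $(1,\infty)$, $rD$ is bounded and $D-d_\infty/r$, $rV-v_\infty/r$ are integrable, where $d_\infty>1-n-2\rho_\infty$. If $n=2$, then $v_\infty>0$ or $V\equiv0$.
\item[\bf A3.] On $(0,1)$, $rV-v_0/r$ is integrable and $D=O(r^{\theta-2})$ for some $\theta\in[0,2]$.
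\end{itemize}
Lai, Liu, Tu and Wang \cite{LLTW} conjectured that the critical power is
\begin{equation}\label{pc}
p_c=\max\big(p_S(n+d_\infty),\,p_G(n+\rho_\infty)\big),
\end{equation}
meaning that blow-up occurs just below $p_c$ and small solutions are global just above it. Here $p_G(m)=1+2/(m-1)$, and $p_S(m)$ is the positive root of $2+(m+1)p-(m-1)p^2$, or $\infty$ if $m\le1$. The lower bound on $d_\infty$ in A2 holds whenever $p_c<\infty$.

\begin{defn}
An energy solution on $[0,T]$ is a function
\[
u\in C([0,T],H^1)\cap C^1([0,T],L^2)\cap L^p([0,T]\times\R^n),
\]
supported in $\{r\le t+R\}$, which takes the data and solves the equation in the sense of distributions away from $x=0$. The lifespan $T_\e$ is the supremum of the $T$ for which one exists.
\end{defn}

This class contains the energy solutions of \cite{LLTW}. The solutions we construct also satisfy the equation across the origin. Our results are expressed through
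\[
a=\frac2{p-1}-(n+\rho_\infty-1),\qquad b=\frac2{p-1}-\frac{n+d_\infty-1}2-\frac1p .
\]
These have the signs of $p_G(n+\rho_\infty)-p$ and $p_S(n+d_\infty)-p$, respectively. For $p\le p_c$ set
\begin{equation}\label{T}
\cT(\e)=\begin{cases}
\e^{-1/\max(a,b)},& p<p_c,\ a\ne b,\\
(\e^p\ln\e^{-1})^{-1/(ap)},& p<p_c,\ a=b,\\
\exp(\e^{-p(p-1)}),& p=p_c,\ a<b=0,\\
\exp(\e^{-(p-1)}),& p=p_c,\ b<a=0,\\
\exp(\e^{-(p-1)/2}),& p=p_c,\ a=b=0.
\end{cases}
\end{equation}
We review the two halves of the conjecture in turn.

\medskip
{\bf (I) Blow-up and upper bounds}
\medskip

For the exact model $D=d_\infty/r$, $V=v_\infty/r^2$, explicit test functions are available. With them, Ikeda--Sobajima \cite{IS} and Dai--Kubo--Sobajima \cite{DKS} proved blow-up for
\[
p_3:=\frac{n+\rho_\infty}{n+\rho_\infty-1}<p\le p_c ,
\]
with $d_\infty$ in a bounded range. For general coefficients, \cite[Theorem 1.5]{LLTW} gives blow-up for $p_0<p<p_c$, with a threshold $p_0\ge\frac{n+\rho_0}{n+\rho_0+\theta-2}$. Remark 1.6 of that paper conjectures that the threshold can be removed. The endpoint $p=p_S(n)$ is known for scattering damping \cite{LT,LLTW}. Ikeda--Tu--Wang \cite{ITW} recently extended this to short range potentials, without radial symmetry. We reach the endpoint for general coefficients of critical decay.

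\begin{thm}\label{upper}
Assume A1--A3 and $1<p\le p_c$. If $\theta=0$, assume also $n+\rho_0>2p/(p-1)$. Suppose that
\begin{equation}\label{sign}
\int_{\R^n}(g+Df)\phi_0\,dx>0,
\end{equation}
where $\phi_0>0$ is given by Lemma \ref{l0}. Then $T_\e<\infty$ for every $\e>0$, and there is $c>0$ such that $T_\e\le\cT(c\e)$ for all small $\e$.
\end{thm}

\begin{rem}
For $\theta>0$ this proves the conjecture of \cite[Remark 1.6]{LLTW}, under A2, and adds $p=p_c$. For $\theta=0$ the range still contains $(p_0,p_c]$. The power of $\e$ is better than in \cite[Theorem 1.5]{LLTW} for $p<p_3$, the logarithmic loss at $p=p_3$ disappears, and a logarithm is gained when $a=b$. We do not need the condition $D+V\ge-1$ or the analyticity assumed there.
\end{rem}

{\bf (II) Existence and lower bounds}
\medskip

For $D=V=0$, radial solutions in all dimensions were treated by Lindblad--Sogge \cite{LS}. Dai--Fang--Wang \cite{DFW} treated radial solutions for $D=0$, $V=v_\infty/r^2$, with sharp lifespans apart from a borderline case. Georgiev--Kubo--Wakasa \cite{GKW} and Kato--Kubo \cite{KK} found the critical power when $V$ is tied to $D$ by a special relation. Large damping was studied by Li \cite{Li} and Sobajima \cite{So}.

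The closest work is that of Adamson--Metcalfe--Wang for $n=3$, $V=0$. They settled scattering damping in \cite{AMW1}. In \cite{AMW2} they proved global existence for $p>p_S(3+d_\infty)$ when $D=d_\infty/(1+r)$ and $0<d_\infty\le1/7$. We need no restriction on size, only
\begin{itemize}
\item[\bf B.] $D\in C^2(0,\infty)$, $V\in C^1(0,\infty)$, $D\ge0$, and
\[
|D^{(j)}|\les r^{-1-j}\quad(j=0,1,2),\qquad |V^{(j)}|\les r^{-2-j}\quad(j=0,1).
\]
\end{itemize}

\begin{thm}\label{lower}
Assume A1--A3, B and $1<p<1+4/(n-1)$. Suppose that either $f,g$ are radial or $p>2$. If $n=2$ and $rV$ is unbounded, suppose that $f,g$ vanish near $0$. Then there is $C>0$ such that, for all small $\e$,
\begin{itemize}
\item[(i)] $T_\e\ge\cT(C\e)$ if $p\le p_c$;
\item[(ii)] \eqref{main} has a global energy solution if $p>p_c$.
\end{itemize}
\end{thm}

Under B we have $p_c\le p_S(n)<1+4/(n-1)$, so the two theorems combine.

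\begin{cor}
Assume A1--A3 and B, with the same proviso for $n=2$. Then \eqref{pc} is the critical power for radial data, and for arbitrary data if $p_c\ge2$. If \eqref{sign} holds and the data are radial or $p>2$, then
\[
\cT(C\e)\le T_\e\le\cT(c\e),\qquad 1<p\le p_c ,
\]
for small $\e$. In particular, let $V=0$ and $D=d_\infty/(1+r)$ or $d_\infty/r$, with any $d_\infty\ge0$. Without any symmetry of the data, the critical power is $\max(p_S(3+d_\infty),2)$ for $n=3$ and $\max(p_S(2+d_\infty),3)$ for $n=2$.
\end{cor}

For $V=0$ the two exponents in \eqref{pc} cross at $d_\infty=(n-1)^2/(n+1)$, the threshold suggested in \cite{IS}. The second line of \eqref{T} extends Lindblad's lifespan for the free equation with $n=p=2$ \cite{Lin}. The last line has an analogue for time dependent damping \cite{IKTW}.

\begin{rem}
We do not treat existence for nonradial data with $p\le2$, or without B. Blow-up for $\theta=0$ and $n+\rho_0\le2p/(p-1)$ is also not addressed.
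\end{rem}

The upper bounds use dual solutions $e^{-\la t}\phi_\la$, following \cite{YZ,LLTW}, with powers of a cut-off as in \cite{ISW}. We add correctors to the cut-off, which cancel the error caused by $D$. We then sum over dyadic $\la$ in $\ell^p$, in place of the superposition in $\la$ used in \cite{LT,LLTW,ITW}. This gives one inequality, \eqref{master}, for all five cases. For the lower bounds we estimate the Green function for complex $\la$ and deduce a weighted $L^1$--$L^p$ estimate, \eqref{Gamma}, which is essentially the reverse of \eqref{master}. Angular regularity is used as in \cite{HMSSZ}.

\subsubsection*{Outline} Section \ref{s2} states the elliptic lemmas and Section \ref{s3} proves them. Theorems \ref{upper} and \ref{lower} are proved in Sections \ref{s4} and \ref{s5}.

\subsubsection*{Notations} We write $p'=p/(p-1)$, $A\les B$ for $A\le CB$, and $A\simeq B$ for $A\les B\les A$. Lowering $\theta$ if necessary, we take $\theta\le1$. Let
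\[
\cH=\{u\in H^1:V^{1/2}u\in L^2\},\qquad P=-\Delta+V:\cH\to\cH^*,
\]
and $L=\pt^2+D\pt+P$, $L^*=\pt^2-D\pt+P$. For small $\varrho>0$, let $0\le\zeta_\varrho\le1$ be a smooth radial function with $\zeta_\varrho=0$ for $r\le\varrho^2$, $\zeta_\varrho=1$ for $r\ge\varrho$, and $|\nabla\zeta_\varrho|\les(r|\ln r|)^{-1}$. By Hardy's inequality,
\begin{equation}\label{hardy}
\|\psi\nabla\zeta_\varrho\|_{L^2}\les\|\psi\|_{H^1},\qquad \lim_{\varrho\to0}\|\psi\nabla\zeta_\varrho\|_{L^2}=0\qquad(\psi\in H^1).
\end{equation}
In particular, functions vanishing near the origin are dense in $\cH$.

\section{Solutions to elliptic equations}\label{s2}

\subsection{Zero energy}

\begin{lem}\label{l0}
There is a positive radial solution of $\Delta\phi_0=V\phi_0$ on $r>0$ with $\phi_0(1)=1$ and
\[
0\le \frac{r\phi_0'}{\phi_0}\le C,\qquad \frac{\phi_0'}{\phi_0}-\frac{\rho_\infty}r\in L^1(1,\infty),\qquad \int_{B_1}(|\nabla\phi_0|^2+V\phi_0^2)\,dx<\infty .
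\]
If $n+\rho_0>2$, then $\phi_0\simeq r^{\rho_0}$ on $(0,1]$. Increasing $V$ increases $\phi_0'/\phi_0$.
\end{lem}

\subsection{Small positive parameter}
In this subsection we assume $n+\rho_0>2$ if $\theta=0$. Put
\[
\kappa=\rho_\infty+\frac{n-1-d_\infty}2=b-a+\frac1p .
\]

\begin{lem}\label{l1}
There is $\la_0>0$ such that, for $0<\la\le\la_0$, the equation $\Delta\phi_\la=(\la^2+\la D+V)\phi_\la$ has a positive radial solution on $r>0$ with $\phi_\la(1)=1$ and, uniformly in $\la$,
\begin{gather}
|(\ln(\phi_\la/\phi_0))'|\les\la(1+r^{\theta-1}),\qquad r>0,\label{ph1}\\
\phi_\la\simeq\phi_0\,(1+\la r)^{-\kappa}e^{\la r},\qquad r\ge1.\label{ph2}
\end{gather}
\end{lem}

Let $w_\la=r^{n-1}\phi_\la^2$ and $\mathcal L_\la h=w_\la^{-1}(w_\la h')'$. Set $\omega=r+r^\theta$ if $\theta>0$, and $\omega=r+r^{-\sigma}$ if $\theta=0$.

\begin{lem}\label{l2}
Fix $N$, and let $\sigma,\la_0>0$ be small. There are $h_0=1,h_1,\dots,h_N\in C^2(0,\infty)$ such that, uniformly in $0<\la\le\la_0$,
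\[
\mathcal L_\la h_{k+1}=-Dh_k,\qquad |h_k|+r|h_k'|\les\omega^k .
\]
\end{lem}

\subsection{Complex parameter}
Now assume B. Then $D$ defines a bounded nonnegative form on $H^1$. For $\re\la>0$ the form of $\bar\la(P+\la D+\la^2)$ is coercive, so $P+\la D+\la^2:\cH\to\cH^*$ is invertible. On spherical harmonics of degree $\ell$, after conjugation by $r^{(n-1)/2}$, the homogeneous equation reads
\begin{equation}\label{ode}
y''=(\la^2+\la D+W)y,\qquad W=V+\frac{\nu^2-1/4}{r^2},\quad \nu=\ell+\frac{n-2}2 .
\end{equation}
Let $G^\ell_\la(r,s)$ be the kernel of the inverse in these variables. Define
\[
Z=r^{\frac{n-1}2}\phi_0,\qquad E(r)=\exp\Big(\frac12\int_1^rD\Big),\qquad
\Omega_S(r)=\begin{cases}Z(r)/Z(S),&r\le S,\\E(r)/E(S),&r\ge S.\end{cases}
\]
Fix $\vartheta\in(1/p,1)$ and put
\[
A_S(r,s)=A_S(s,r)=\frac{\Omega_S(s)}{\Omega_S(r)}\min(1,r/S)^\vartheta,\qquad s\le r .
\]
Doubling any of $r,s,S$ changes $A_S$ by a bounded factor. Let $\Lambda=\{\re\la>0,\ \frac12\le|\la|\le3\}$, and let $\mathcal B$ be the Banach algebra of bounded H\"older functions of order $3/4$ on $\Lambda$.

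\begin{lem}\label{l3}
For all $\ell$ and $r,s,S>0$ there are a positive measure $m$ on $[0,\infty)$ and functions $\beta_z\in\mathcal B$ such that, for $S\la\in\Lambda$,
\[
G^\ell_\la(r,s)=S\int e^{-\la z}\beta_z(S\la)\,dm(z),\qquad\int\|\beta_z\|_{\mathcal B}\,dm(z)\le C_\ell A_S(r,s).
\]
\end{lem}

\begin{lem}\label{l4}
Let $\Theta(x)=1+|1-x|^{-1/4}$. There is $\ell_0$ such that, uniformly in $\ell\ge\ell_0$ and $S\la\in\Lambda$,
\[
|G^\ell_\la(r,s)|\les SA_S(r,s)\,\Theta(|\la|r/\nu)\,\Theta(|\la|s/\nu).
\]
\end{lem}

\section{Proof of Lemmas \ref{l0}--\ref{l4}}\label{s3}

\subsection{Proof of Lemma \ref{l0}}
The equation for $z=r\phi_0'/\phi_0$ is
\[
rz'=r^2V-z(z+n-2).
\]
Let $z_j$ be the solution on $r\ge1/j$ with $z_j(1/j)=0$. It is nonnegative. Where $z_j\ge\max(\rho_0,\rho_\infty)$, its derivative is bounded above by a fixed function in $L^1(0,\infty)$, by A2 and A3. So the $z_j$ are uniformly bounded. By comparison they increase with $j$ and with $V$. Let $z$ be their limit and $\phi_0=\exp\int_1^rz(s)\,ds/s$.

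We have
\[
r(z-\rho_\infty)'=-(z+\rho_\infty+n-2)(z-\rho_\infty)+r^2V-v_\infty .
\]
If $n+\rho_\infty>2$, multiply by $r^{-1}\operatorname{sgn}(z-\rho_\infty)$ and integrate. Since $z$ is bounded, $(z-\rho_\infty)/r\in L^1(1,\infty)$. If $n+\rho_\infty=2$, then $V\equiv0$ and $\phi_0=1$. The same argument applies on $(0,1)$ when $n+\rho_0>2$. Finally,
\[
\int_s^1(\phi_0'^2+V\phi_0^2)r^{n-1}dr=\big[r^{n-1}\phi_0\phi_0'\big]_s^1\le\phi_0'(1).
\]

\subsection{Proof of Lemma \ref{l1}}
We use a Riccati equation, as in \cite{ITW}, where the exterior asymptotics for $D=d_\infty/(1+r)$ are also indicated. Write $\phi_\la=\phi_0\exp(\la\int_1^r\xi)$. It suffices to solve
\begin{equation}\label{xi}
\xi=\bar D+\frac\la{w_0}\int_0^rw_0(1-\xi^2),\qquad \bar D=\frac1{w_0}\int_0^rw_0D .
\end{equation}
Observe that $w_0(r)^{-1}\int_0^rw_0s^{\theta-2}ds\les r^{\theta-1}$ for bounded $r$. For $\theta>0$ this holds because $w_0/r$ is nondecreasing. For $\theta=0$ it holds because $w_0\simeq r^{n-1+2\rho_0}$ near $0$. By A2 and Lemma \ref{l0},
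\[
\bar D(r)\to\xi_0:=\frac{d_\infty}{n-1+2\rho_\infty}>-1\qquad(r\to\infty).
\]
Choose $\delta>0$ with $-1+3\delta<\min(\xi_0,1)$, and $r_1\ge1$ with $|\bar D-\xi_0|\le\delta$ on $[r_1,\infty)$. For small $\la$, contraction in the norm $\sup r^{1-\theta}|\xi|$ solves \eqref{xi} on $(0,r_1]$, and $y=\xi-\bar D$ is $O(\la)$ at $r_1$. Beyond $r_1$,
\[
y'=-(w_0'/w_0)y+\la(1-\xi^2).
\]
The right side is positive at $y=-1+2\delta-\xi_0<0$ and negative at $y=2$. Hence $\xi$ is global and $-1+\delta\le\xi\le C$ on $[r_1,\infty)$. This proves \eqref{ph1}, and \eqref{ph2} for $r\le1/\la$.

Next, $e=\xi-1$ satisfies
\[
e'+\Big(\frac{w_0'}{w_0}+\la(2+e)\Big)e=D-\frac{w_0'}{w_0}.
\]
On $(1,\infty)$ the right side is $O(1/r)$ and differs from $-2\kappa/r$ by an integrable function. Since $2+e\ge\delta$, we get $|e|\les(\la r)^{-1}$ for $r\ge1/\la$. Integrating the equation then gives $\la\int_{1/\la}^re=-\kappa\ln(\la r)+O(1)$, which is \eqref{ph2}.

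\subsection{Proof of Lemma \ref{l2}}
By Lemmas \ref{l0} and \ref{l1}, $w_\la(s)/w_\la(r)\les s/r$ for $s\le r$. If $\theta=0$ and $s\le r\le1$, this improves to $(s/r)^{1+\delta}$ with a fixed $\delta>0$, and we take $N\sigma<\delta$. Define
\[
h_{k+1}'=-w_\la^{-1}\int_0^rw_\la Dh_k ,
\]
with $h_{k+1}(0)=0$ if $\theta>0$ and $h_{k+1}(1)=0$ if $\theta=0$. If $|h_k|\les\omega^k$, the preceding bounds give $r|h_{k+1}'|\les\omega^{k+1}$. Integration gives $|h_{k+1}|\les\omega^{k+1}$.

\subsection{Proof of Lemma \ref{l3}}
Let $Z_\ell$ be the function $Z$ for the potential $V+\ell(\ell+n-2)/r^2$. By Lemma \ref{l0}, $Z_\ell/Z$ is nondecreasing and
\begin{equation}\label{Zl}
\nu+\tfrac12\le rZ_\ell'/Z_\ell\le C_\ell .
\end{equation}
The lower bound comes from comparison with $V=0$. It suffices to prove the lemma with $Z_\ell$ in place of $Z$. We use only B and \eqref{Zl}, which are scale invariant, so we take $S=1$. Norms in this proof are those of $\mathcal B$. Note that $\|e^{-\la z}\|\les(1+z)^{3/4}$ for $z\ge0$.

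\emph{(i) The decaying solution.} The function $e^{-\la r}E^{-1}h$ solves \eqref{ode} if
\[
h''-(2\la+D)h'=Qh,\qquad Q=W+D'/2-D^2/4 .
\]
Here $|Q|+r|Q'|\les r^{-2}$. Integrating from infinity, and then by parts, we are led to the system $h=1-\int_r^\infty h'$,
\[
h'(r)=-\frac1{2\la}\Big(Qh(r)+\int_r^\infty e^{-2\la(x-r)}\frac{E(r)^2}{E(x)^2}\big((Q'-DQ)h+Qh'\big)\,dx\Big).
\]
Use the norm $\sup_{r\ge r_1}r^{5/4}\|h'(r)\|$, and recall that $E$ is nondecreasing. The term coming from the constant $1$ is bounded, and the linear part has norm $O(r_1^{-1/4})$. For large $r_1$ we obtain a solution with
\[
\|h'\|\les r^{-5/4},\qquad\|h-1\|\les r^{-1/4},
\]
with constants independent of $r_1$. Normalize $E(r_1)=Z_\ell(r_1)=1$, and let $y_\infty$ be the resulting solution of \eqref{ode} with $y_\infty(r_1)=1$. Then $y_\infty'(r_1)=-\la+O(1/r_1)$. Fix $r_1$ so large that this error is at most $1/4$ and $\|1/h\|\les1$.

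\emph{(ii) The region $r\le r_1$.} The function $Z_\ell v$ solves \eqref{ode} if
\begin{equation}\label{v}
(Z_\ell^2v')'=Z_\ell^2(\la^2+\la D)v .
\end{equation}
Put $\psi=1+\int_r^{r_1}Z_\ell^{-2}$. By \eqref{Zl}, $Z_\ell^2\psi\les r(1+\ln(r_1/r))$. So $Z_\ell^2\psi\,\|\la^2+\la D\|$ is integrable on $(0,r_1)$, and the Volterra series for \eqref{v} converge in $\mathcal B$ from either endpoint. Starting from $0$ we get a solution $y_0=Z_\ell v$ with $v(0)=1$ and $\|v\|+\|v'\|\les1$. Starting from $r_1$ we get $\|y_\infty\|\les Z_\ell\psi$. Thus
\begin{equation}\label{inner}
\|y_0(r)\|\les Z_\ell(r),\qquad\|y_\infty(r)\|\les r^\vartheta/Z_\ell(r),\qquad r\le r_1 .
\end{equation}
Also $|v|\ge1/2$ at a fixed small radius, so Gronwall's inequality gives $|y_0(r_1)|+|y_0'(r_1)|\gtrsim1$.

\emph{(iii) The Wronskian.} From \eqref{v},
\[
y_0'\bar y_0=Z_\ell Z_\ell'|v|^2+\int_0^rZ_\ell^2\big(|v'|^2+(\la^2+\la D)|v|^2\big),
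\]
and therefore
\begin{equation}\label{flux}
\re(\bar\la y_0'\bar y_0)\ge0\qquad(r>0).
\end{equation}
Hence $|y_0'+\la y_0|^2\ge|y_0'|^2+|\la y_0|^2$. Evaluating $\cW=y_\infty y_0'-y_\infty'y_0$ at $r_1$, we find $|\cW|\gtrsim1$ and $\|\cW\|\les1$. So $\|1/\cW\|\les1$.

\emph{(iv) The Green function.} The solution $y_0$ corresponds to a function of finite energy near $0$, and $y_\infty$ decays exponentially. As functions vanishing near $0$ are dense in $\cH$,
\begin{equation}\label{G}
G_\la^\ell(r,s)=G_\la^\ell(s,r)=y_0(s)y_\infty(r)/\cW,\qquad s\le r .
\end{equation}
For $s\le r_1$ the lemma follows from (i) and \eqref{inner}, with $m$ a point mass. For $s\ge r_1$, integrate $(y_0/y_\infty)'=\cW/y_\infty^2$ from $r_1$ and integrate by parts. With $q=E^2/h^2$,
\begin{multline*}
G_\la^\ell(r,s)=\frac{y_0(r_1)}{\cW}y_\infty(r)y_\infty(s)\\
+\frac{h(r)h(s)}{2\la E(r)E(s)}\Big(\big[e^{-\la(r+s-2x)}q(x)\big]_{r_1}^s-\int_{r_1}^se^{-\la(r+s-2x)}q'(x)\,dx\Big).
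\end{multline*}
Since $\|q\|\les E^2$ and $\|q'\|\les(E^2)'+x^{-5/4}E^2$, this has the required form, with total norm $\les E(s)/E(r)$.

\subsection{Proof of Lemma \ref{l4}}
We apply the Liouville--Green method \cite{Ol} to the solutions in \eqref{G}. By scaling and conjugation we may assume $|\la|=\nu$ and $\operatorname{Im}\la\ge0$. Then $S\simeq1/\nu$. Define $k$ in the closed first quadrant by
\[
k^2=(\la+D/2)^2+\nu^2/r^2 .
\]
Equation \eqref{ode} becomes $y''=(k^2+W_1)y$ with $|W_1|\les r^{-2}$, uniformly in $\nu$. Since $D\ge0$, and $\re\sqrt{z^2+c}\ge\re z$ for $c\ge0$,
\begin{equation}\label{k}
|k|^2\ge\nu^2|1-r^{-2}|,\qquad\re k\ge\frac D2,\qquad\re k\ge\frac\nu{2r}\ \text{ for }r\le\frac12 .
\end{equation}
Moreover $|(k^2)^{(j)}|\les\nu^2r^{-j}(r^{-1}+r^{-2})$ for $j=1,2$. In particular, $|k(r)|^2\simeq|k(1)|^2+\nu^2|r-1|$ on $[\frac12,2]$.

For a solution $y$ put $Y_\pm=k^{1/2}y\pm k^{-1/2}(y'+\frac{k'}{2k}y)$ and $Y=(Y_+,Y_-)$. Then
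\begin{equation}\label{Y}
Y_\pm'=\pm kY_\pm\pm\frac e2(Y_++Y_-),\qquad e=\frac{W_1}k-k^{-1/2}(k^{-1/2})'' .
\end{equation}
On $(0,\frac12]$, $[\frac12,2]$ and $[2,\infty)$, the function $|e|$ is bounded by constant multiples of $(\nu r)^{-1}$, $\nu^4|k|^{-5}$ and $(\nu r^2)^{-1}$, respectively.

Take $M$ large, and then $\ell_0$ large. Set $r_\pm=1\pm M\nu^{-2/3}$. Let $I=(r_-,r_+)$ if $|k(1)|^2\le M\nu^{4/3}$, and $I=\emptyset$ otherwise. In either case
\[
\int_{[1/2,\infty)\setminus I}|e|+\sup_{r\notin I}\frac{|k'|}{|k|^2}\les M^{-3/2}.
\]
If $I\ne\emptyset$, then $|k|\le C_M\nu^{2/3}$ on $I$. For any solution, $\nu^{1/3}|y|+\nu^{-1/3}|y'|$ then varies by a bounded factor on $I$, and is comparable to $|Y|$ at $r_\pm$.

The ratio $\varrho=Y_-/Y_+$ obeys $\varrho'=-2k\varrho-\frac e2(1+\varrho)^2$. So, as long as $|\varrho|\le1$,
\[
|\varrho|'\le-2\re k\,|\varrho|+2|e| .
\]
For $y_0$, \eqref{Zl} shows that $k^{-1}(y_0'/y_0+k'/(2k))$ has positive real part near $r=0$, that is, $|\varrho|<1$ there. It follows that $|\varrho|\les\nu^{-2}$ on $(0,\frac12]$, and $|\varrho|\les M^{-3/2}$ on $(0,r_+)\setminus I$. On this set $(\ln|Y_+|)'\ge\re k-|e|$.

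For $y_\infty$ we have $Y_+/Y_-\to0$ at infinity. The same argument, run backwards, gives $|Y_+/Y_-|\les M^{-3/2}$ and $(\ln|Y_-|)'\le-\re k+|e|$ on $[r_+,\infty)$.

In the remaining ranges we use $|(\ln|Y|)'|\le\re k+2|e|$, which holds off $I$ for every solution. Normalize both solutions by $|Y(r_+)|=1$, and put $\Xi(r)=\int_{r_+}^r\re k$. We have shown that, for all $r>0$,
\begin{equation}\label{wkb}
e^{-\Xi}|y_0|+e^{\Xi}|y_\infty|\les|k|^{-1/2}\min(1,r)^{-C/\nu}.
\end{equation}

At $r_+$ we have $-y_\infty'/y_\infty=k(1+O(M^{-3/2}))$. There also $\re\big((k/\la)^2\big)\ge1-r_+^{-2}-C/\nu>0$. As $k$ and $\la$ lie in the same quadrant, $|\arg(k/\la)|\le\pi/4$. By \eqref{flux}, the angle between $y_0'$ and $ky_0$ is at most $3\pi/4$. Consequently
\[
|\cW|\gtrsim|y_\infty|\,(|y_0'|+|ky_0|)\big|_{r=r_+}\gtrsim1 .
\]
Finally, \eqref{k} gives $\re k\ge\Omega_S'/\Omega_S$ for large $\nu$, and $|k(r)|^{-1/2}\les S^{1/2}\min(1,r)^{1/2}\Theta(r)$. Insert \eqref{wkb} in \eqref{G} and take $\ell_0$ so large that $1-2C/\nu\ge\vartheta$. This proves the lemma.

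\section{Proof of Theorem \ref{upper}}\label{s4}

\subsection{Test function method}
Fix integers $N\ge2$, with $N\theta\ge2$ if $\theta>0$, and $m>(N+2)p'$. Put $\varpi=r^{-2-m\sigma}$ if $\theta=0$ and $r<1$, and $\varpi=1$ otherwise. On $B_1$, $\phi_\la$ is bounded if $\theta>0$, and $\phi_\la\les r^{\rho_0-C\la}$ if $\theta=0$. In the latter case $n+\rho_0>2p'$. So we can fix small $\sigma$ and $\la_0=2^{-j_0}\le1/R$ such that, for $\la\le\la_0$,
\begin{equation}\label{I}
\int_{B_1}\varpi^{p'}\phi_\la\,dx\les1,\qquad I_\la:=\int(g+(\la+D)f)\phi_\la\,dx\gtrsim1 .
\end{equation}
The second bound follows from \eqref{sign} and dominated convergence.

Let $1/T\le\la\le\la_0$. Take smooth functions $\eta,\tilde\eta$ of $t/T$ with values in $[0,1]$. We require $\eta=1$ for $t\le4T/3$ and $\eta=0$ for $t\ge5T/3$, while $\tilde\eta$ is supported in $(T,2T)$ and equals $1$ on $[4T/3,5T/3]$. Define
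\[
\chi=\sum_{k=0}^Nh_k\,\pt^k(\eta^m)+C_1(\tilde\eta\omega/T)^m,\qquad\Psi=e^{-\la t}\phi_\la\chi .
\]
Then $\chi=1$ for $t\le T$ and $\chi=0$ for $t\ge2T$. For $k\ge1$, Young's inequality gives
\[
|h_k\pt^k(\eta^m)|\le C(\tilde\eta\omega/T)^k\eta^{m-k}\le\frac{\eta^m}{2N}+C'(\tilde\eta\omega/T)^m .
\]
Hence, for a large fixed $C_1$, we have $\chi\simeq\Sigma^m$ with $\Sigma=\eta+\tilde\eta\omega/T$. In particular $\Psi\ge0$.

\begin{lem}\label{err}
For $r\le3T$,
\[
|L^*\Psi|\les\frac\la T\,\mathbf 1_{[T,2T]}(t)\,\varpi\,e^{-\la t}\phi_\la\,\chi^{1/p}.
\]
\end{lem}

\begin{proof}
We have $L^*\Psi=e^{-\la t}\phi_\la\big(\chi_{tt}-2\la\chi_t-(\mathcal L_\la+D\pt)\chi\big)$, and
\[
|\pt^j\chi|\les T^{-j}(1+\omega/T)^j\Sigma^{m-j},\qquad j=1,2 .
\]
By Lemma \ref{l2}, $\mathcal L_\la+D\pt$ maps the sum in $\chi$ to $Dh_N\pt^{N+1}(\eta^m)$. For the last term of $\chi$ we use $|w_\la'/w_\la|\les r^{-1}+\la$. This gives
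\[
|(\mathcal L_\la+D\pt)\chi|\les\Big(\frac1{r^2}+\frac\la r+\frac{|D|}T\Big)\Big(\frac\omega T\Big)^N(1+\Sigma)\Sigma^{m-N-1}.
\]
Note that $m-N-1\ge m/p$. If $r\ge1$ or $\theta>0$, then $\omega\les T$, and the product of the first two factors is $O(\la/T)$. If $\theta=0$ and $r<1$, then $\omega+\Sigma\les r^{-\sigma}$, and every term is $O(\la T^{-1}r^{-2-m\sigma}\Sigma^{m/p})$.
\end{proof}

Let $u$ be an energy solution on $[0,2T]$. Near the origin, $\Psi(t)$ is bounded in $H^1$ by Lemmas \ref{l0}--\ref{l2}. Test the equation with $\zeta_\varrho\Psi$. The commutator $\iint(\Psi\nabla u-u\nabla\Psi)\cdot\nabla\zeta_\varrho$ tends to $0$ by \eqref{hardy}. So
\begin{equation}\label{id}
\e I_\la+\iint|u|^p\zeta_\varrho\Psi=\iint u\,\zeta_\varrho L^*\Psi+o(1)\qquad(\varrho\to0).
\end{equation}
By Lemma \ref{err} and Young's inequality,
\begin{equation}\label{young}
|uL^*\Psi|\le\tfrac12|u|^p\Psi+C(\la/T)^{p'}\mathbf 1_{[T,2T]}\,\varpi^{p'}e^{-\la t}\phi_\la .
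\end{equation}
Whenever we use \eqref{young}, we absorb the first term and then let $\varrho\to0$. Define
\[
H(S)=\e+\int_0^S\int_{r\ge1}|u|^p\phi_0\,dx\,dt .
\]
By \eqref{ph2} and \eqref{I}, $H(1/\la)\les\e I_\la+\iint|u|^p\Psi$.

\subsection{First choice: $\la=1/T$}
Applying \eqref{young} on all of $B_{3T}$, we get
\begin{equation}\label{apriori}
H(T)\les T^{1-2p'+n+\rho_\infty}=T^{-a}.
\end{equation}

\subsection{Second choice: $\la=1/S\ge1/T$}
Now apply \eqref{young} only on $B_1$. For $r\ge1$, put $z=t+R-r\ge0$. When $T\le t\le2T$ we have $1+\la r\les\la T\le(1+\la r)(1+\la z)$. Thus \eqref{ph2} gives $e^{-\la t}\phi_\la\les(\la T)^{-\kappa}\phi_0e^{-\la z/2}$, and
\[
H(S)\les\frac\la T(\la T)^{-\kappa}\int_T^{2T}\!\!\int_{r\ge1}|u|\phi_0e^{-\la z/2}\,dx\,dt+T^{1-2p'}e^{-\la T/2}.
\]
Set
\[
J_S=\int_T^{2T}\!\!\int_{r\ge1}|u|^p\phi_0\,(\la z)^{\frac{p-1}2}e^{-\la z/2}\,dx\,dt .
\]
The integral of $\phi_0(\la z)^{-1/2}e^{-\la z/2}$ over $T\le t\le2T$, $1\le r\le t+R$ is $O(T^{n+\rho_\infty}/\la)$. So H\"older's inequality bounds the first term by $C(\la T)^{1/p-\kappa}T^{-a/p'}J_S^{1/p}$. Since $1/p-\kappa=a-b$, we obtain
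\begin{equation}\label{one}
(T/S)^bS^aH(S)\les(T^aJ_S)^{1/p}+T^{-n-\rho_\infty}(T/S)^{b-a}e^{-T/(2S)}.
\end{equation}

\subsection{Combination}
The weights $(\la z)^{(p-1)/2}e^{-\la z/2}$ have a bounded sum over dyadic $\la$. Hence $\sum_SJ_S\les H(2T)-H(T)$. Suppose $2^{K+2}<T_\e$, and write $H_k=H(2^k)$. Summing the $p$th powers of \eqref{one} gives, for $j_0\le k\le K$,
\begin{equation}\label{master}
\sum_{j=j_0}^k\big(2^{b(k-j)}2^{aj}H_j\big)^p\les2^{ak}(H_{k+1}-H_k)+2^{-p(n+\rho_\infty)k}.
\end{equation}
By \eqref{apriori}, the right side is bounded.

Let $p<p_c$. Since $H_j\ge\e$, we get $\e2^{K\max(a,b)}\les1$, and $\e^pK2^{apK}\les1$ if $a=b$. These are the first two bounds in \eqref{T}.

Let $p=p_c$. The left side of \eqref{master} is $\gtrsim\e^p$, so the last term can be absorbed for $k\ge k_1:=\lceil\log_2\e^{-1}\rceil$. Put
\[
Y_k=\sum_{j=j_0}^k(2^{aj}H_j)^p\quad\text{if }a<0,\qquad Y_k=H_k\quad\text{if }a=0 .
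\]
This sequence is nondecreasing, and bounded by \eqref{master} and \eqref{apriori}. If $a<0$, then \eqref{master} gives $Y_{k+1}-Y_k=(2^{a(k+1)}H_{k+1})^p\gtrsim Y_k^p$. If $a=0$, it gives $Y_{k+1}-Y_k\gtrsim Y_k^p$ directly, and even $Y_{k+1}-Y_k\gtrsim\sum_{j=j_0}^kY_j^p$ when $a=b=0$. Thus
\[
Y_{k+l}-Y_k\gtrsim l^\iota Y_k^p,\qquad k_1\le k\le k+l\le K,
\]
where $\iota=2$ if $a=b=0$ and $\iota=1$ otherwise. The passage from a level $y\les1$ to $2y$ therefore takes $O(y^{-(p-1)/\iota})$ steps. Summing the geometric series,
\[
K-k_1\les Y_{k_1}^{-(p-1)/\iota}.
\]
Since $Y_{k_1}\gtrsim\e^p$ if $a<0$ and $Y_{k_1}\ge\e$ if $a=0$, the last three bounds follow. The argument remains valid with any smaller positive number in place of $\e$ in $H$. So $T_\e<\infty$ for every $\e>0$. \qed

\section{Proof of Theorem \ref{lower}}\label{s5}

\subsection{The linear problem}
By the Lax--Milgram and Lumer--Phillips theorems, $(u_1,u_2)\mapsto(u_2,-Pu_1-Du_2)$ generates a semigroup on $\cH\times L^2$. Since $D,V\ge0$, the energy is nonincreasing and the usual energy argument gives propagation speed at most one. For $F\in L^1(0,T;L^2)$, let $\cK F$ be the solution of $Lu=F$ with zero data. This operator extends to bounded maps
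\begin{equation}\label{K}
\cK:W^{1,1}(0,T;\cH^*)\to C_t\cH\cap C_t^1L^2,\qquad\cK:L^1(0,T;\cH^*)\to C_tL^2 .
\end{equation}
Indeed, with $z=(1+P)^{-1}F$, the pair $(u-z,u_t)$ solves the first order system with data $(-z(0),0)$ and source $(-z_t,z)\in L^1(\cH\times L^2)$. This gives the first bound. The second follows from $\cK F=\pt\cK\int_0^tF$.

\subsection{A weighted estimate}
Let $\alpha=\frac2{p-1}-\frac{n-1}2>0$, so that $a=\alpha-\frac{n-1}2-\rho_\infty$ and $b=\alpha-\frac1p-\frac{d_\infty}2$. Choose $\gamma,\alpha_0$ with
\[
\max\Big(0,\frac1p-\frac{n-1}2\Big)<\gamma<\alpha_0<\min\Big(\frac12,\frac1p,\alpha\Big).
\]
Then $c_*:=\alpha-\gamma>\max(0,a,b)$. Let $\mu(r)=r^{\alpha_0}$ for $r\le1$ and $\mu(r)=r^\alpha$ for $r\ge1$.

Take $T=2^K\ge R$. Write $\tilde u=r^{(n-1)/2}u$, and let $\mathfrak h$ be $L^2(\Sp)$ or $H^2(\Sp)$. On $Q_k=[0,T]\times[2^k,2^{k+1}]$, with measure $dt\,dr$, put
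\[
x_k(u)=\mu(2^k)2^{-2k/p}\|\tilde u\|_{L^p(Q_k;\mathfrak h)},\qquad m_k(F)=\mu(2^k)\|\tilde F\|_{L^1(Q_k;\mathfrak h)} .
\]
Set $X_0=\sup_{k\le0}x_k$ and $X_k=x_k$ for $1\le k\le K$. Define $M_0,\dots,M_K$ from $m_k$ in the same way. Recall the trace bound
\[
\|\tilde\psi(r)\|_{L^2(\Sp)}\les r^{1/2}(1+|\ln r|)\|\psi\|_{H^1}.
\]
As $\alpha_0<1/2$, a function $F$ supported in $r\le2T$ with finite $M_k$ belongs to $L^1(0,T;\cH^*)$, and also to $L^1([0,T]\times\R^n)$.

\begin{lem}\label{lin}
Let $F$ be supported in $r\le2T$, and radial unless $p>2$. Then, uniformly in $K$, we have $X_k(\cK F)\les\Gamma_k(M(F))$ for $0\le k\le K$, where
\begin{equation}\label{Gamma}
\Gamma_k(M)=\bigg(\sum_{j=0}^k\Big(2^{b(k-j)}\sum_{i=0}^j2^{a(j-i)}M_i\Big)^p\bigg)^{1/p}+\sum_{i=k}^K2^{-c_*(i-k)}M_i .
\end{equation}
\end{lem}

\begin{proof}
Since $\cK$ commutes with the spherical Laplacian, we may take $\mathfrak h=L^2(\Sp)$. By \eqref{K} and Fatou's lemma, we may take $F$ smooth and compactly supported in $0<t<T$, $0<r<2T$. Let $u=\cK F$.

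\emph{Step 1: one time frequency.} For $\la=1/T+i\tau$, the Fourier transform in $t$ of $e^{-t/T}\tilde u$ is obtained from that of $e^{-t/T}\tilde F$ by applying $G_\la^\ell$ on each spherical harmonic. Take a standard dyadic partition $1=\sum_{S\le T}\psi_S(\tau)$. Here $\psi_S$ is supported in $\frac12\le S|\tau|\le2$ for $S<T$, and $\psi_T$ in $T|\tau|\le2$. Then $S\la\in\Lambda$ on the support of $\psi_S$. Write correspondingly $e^{-t/T}\tilde u=\sum_Su_S$. Let $q=1$ in the radial case and $q=2$ otherwise. We claim that, for $r\le2T$,
\begin{equation}\label{piece}
\|u_S(\cdot,r)\|_{L^\infty_t\mathfrak h}+S^{-1/q}\|u_S(\cdot,r)\|_{L_t^q\mathfrak h}\les c_S(r),
\end{equation}
where
\[
c_S(r)=\int A_S(r,s)\ln\Big(2+\frac r{|r-s|}\Big)\|\tilde F(\cdot,s)\|_{L^1_t\mathfrak h}\,ds .
\]

By Bernstein's theorem, a compactly supported H\"older function of order $3/4$ has Fourier transform in $L^1\cap L^\infty$. The factor $e^{-\la z}$ only translates in time and multiplies by $e^{-z/T}\le1$. So Lemma \ref{l3} gives \eqref{piece} in the radial case.

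In general, Lemmas \ref{l3} and \ref{l4} give, for $r,s\le2T$,
\[
\sup_\ell\|\psi_SG_\la^\ell(r,s)\|_{L^2_\tau}^2\les SA_S(r,s)^2\ln\Big(2+\frac r{|r-s|}\Big).
\]
Indeed, for $\ell\ge\ell_0$ we integrate two inverse square root singularities, located at $|\la|=\nu/r$ and $\nu/s$. Near them $|\la|\ge\nu/(4T)\ge2/T$, so $|d|\la|/d\tau|\simeq1$. The coefficients $\tilde F_\beta$ of $\tilde F(\cdot,s)$ in an orthonormal basis of spherical harmonics satisfy $\sum_\beta\|\tilde F_\beta\|_{L^1_t}^2\le\|\tilde F(\cdot,s)\|_{L^1_t\mathfrak h}^2$. Now Plancherel's theorem gives the $L^2_t$ bound in \eqref{piece}, and the Cauchy--Schwarz inequality in $\tau$ gives the $L^\infty_t$ bound.

\emph{Step 2: summation over frequencies.} Let $\ell^p_s$ have norm $\|S^s\xi_S\|_{\ell^p}$. By \eqref{piece}, for fixed $r$ the map $(\xi_S)\mapsto\sum_S\xi_S\|u_S(t,r)\|_{\mathfrak h}/c_S(r)$ is bounded from $\ell^1_0$ to $L_t^\infty$ and from $\ell^1_{1/q}$ to $L_t^q$. Since $q<p$, real interpolation \cite[Theorems 5.2.1 and 5.6.1]{BL} gives $(\ell^1_0,\ell^1_{1/q})_{q/p,p}=\ell^p_{1/p}$ and $(L^\infty,L^q)_{q/p,p}=L^p$. Hence
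\[
\|\tilde u(\cdot,r)\|_{L^p(0,T;\mathfrak h)}^p\les\sum_SS\,c_S(r)^p .
\]
Integrate over $[2^k,2^{k+1}]$. By Minkowski's inequality the logarithm contributes a bounded factor. From now on write $r=2^k$, $S=2^j$, $s=2^i$. We obtain
\[
x_k(u)\les\Big\|\sum_iB_S(r,s)\,m_i\Big\|_{\ell^p_j},\qquad B_S(r,s)=\frac{\mu(r)}{\mu(s)}\Big(\frac Sr\Big)^{1/p}A_S(r,s).
\]

\emph{Step 3: summation over radii.} Let $\mathfrak a_k,\mathfrak b_k,\mathfrak c_k$ be the values at $2^k$ of $\mu/Z$, $\mu r^{-1/p}/E$ and $\mu r^{-\gamma}$. For $s\le r$, the definition of $A_S$ gives
\[
B_S=\begin{cases}(S/s)^{1/p}B_s,&S\le s,\\
(\mathfrak b_k/\mathfrak b_j)(\mathfrak a_j/\mathfrak a_i),&s\le S\le r,\\
(r/S)^{\vartheta-1/p}B_r,&S\ge r .\end{cases}
\]
The middle range controls the first, by Young's convolution inequality, and the third, by a geometric series. For $s>r$ we have
\[
A_S\le\min\Big(1,\frac r{\min(S,s)}\Big)^{\frac{n-1}2}\min(1,s/S)^\vartheta ,
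\]
so $\|B_S\|_{\ell^p_j}\les\mathfrak c_k/\mathfrak c_i$. Altogether,
\[
x_k(u)\les\bigg(\sum_{j\le k}\Big(\frac{\mathfrak b_k}{\mathfrak b_j}\sum_{i\le j}\frac{\mathfrak a_j}{\mathfrak a_i}m_i\Big)^p\bigg)^{1/p}+\sum_{i>k}\frac{\mathfrak c_k}{\mathfrak c_i}m_i .
\]
For $k\ge0$ we have $\mathfrak a_k\simeq2^{ak}$, $\mathfrak b_k\simeq2^{bk}$ and $\mathfrak c_k=2^{c_*k}$. For $i\le j\le0$, the ratios $\mathfrak a_j/\mathfrak a_i$, $\mathfrak b_j/\mathfrak b_i$ and $\mathfrak c_i/\mathfrak c_j$ decay geometrically in $j-i$, by the choice of $\alpha_0$. Summing over the negative indices gives the lemma.
\end{proof}

\subsection{Choice of the weights}
Let $\Pi_k=\sum_{j=0}^k2^{pb(k-j)+paj}$. If $p\le p_c$, let $T=2^K$ be the least power of two above $\cT(C_*\e)$. If $p>p_c$, let $K$ be arbitrary. Given $\eta>0$, we claim that for large $C_*$ and small $\e$ there are $y_k>0$ with
\begin{equation}\label{y}
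\e^p\Pi_k\les y_k,\qquad\Gamma_k(y)^p\le\eta^py_k\qquad(0\le k\le K).
\end{equation}
The implicit constant does not depend on $\eta$ or $C_*$.

Suppose $\sigma_*=\max(a,b)>0$. Then $\Pi_k\simeq2^{p\sigma_*k}$ if $a\ne b$, and $\Pi_k=(k+1)2^{p\sigma_*k}$ if $a=b$. Choose $\sigma_*<\beta<\min(p\sigma_*,c_*)$ and put $y_k=\e^p\Pi_K2^{\beta(k-K)}$. All sums in \eqref{Gamma} are geometric, so $\Gamma_k(y)^p\les y_k^p\le y_K^{p-1}y_k$. Also $y_K\les C_*^{-p}$. This proves \eqref{y}.

Otherwise put $y_k=K\e^p$ if $a=b=0$, and $y_k=\e^p$ in the other cases. Then
\[
\frac{\Gamma_k(y)^p}{y_k}\les\e^{p(p-1)}\times\begin{cases}1,&a,b<0,\\K,&a<b=0,\\K^p,&b<a=0,\\K^{2p},&a=b=0.\end{cases}
\]
By \eqref{T}, this is as small as we wish.

\subsection{Construction of the solution}
For functions supported in $\{r\le t+R\}$ define
\[
\|u\|_{\cY}=\max_ky_k^{-1/p}X_k(u),\qquad\|F\|_{\cZ}=\max_ky_k^{-1}M_k(F).
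\]
A superscript $0$ or $2$ indicates $\mathfrak h=L^2$ or $H^2$. In the radial case we use only radial functions. Lemma \ref{lin} and \eqref{y} give
\begin{equation}\label{small}
\|\cK F\|_{\cY}\les\eta\|F\|_{\cZ}.
\end{equation}
In the nonradial case $2<p<1+4/(n-1)$, so $n\le4$ and $H^2(\Sp)\subset L^\infty\cap W^{1,4}$. In both cases, then, $\||u|^p\|_{H^2}\les\|u\|_{H^2}^p$ and $\|u\|_{L^\infty}\les\|u\|_{H^2}$ on the sphere. H\"older's inequality on $Q_k$ produces the factor $(2^{k\alpha}/\mu(2^k))^{p-1}\le1$. Hence
\begin{equation}\label{nl}
\||u|^p\|_{\cZ^2}\les\|u\|_{\cY^2}^p,\qquad\||u|^{p-1}v\|_{\cZ^0}\les\|u\|_{\cY^2}^{p-1}\|v\|_{\cY^0}.
\end{equation}

Let $U=\e\chi_0(t)(f+tg)$, where $\chi_0\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $U$ is smooth in time with values in $\cH$. The $H^2(\Sp)$ norms of $LU$ and $\pt LU$ are $O(\e r^{-2})$ if $n\ge3$, and $O(\e r^{-1})$ if $n=2$. So $X_k(U)$ and $M_k(LU)$ are $O(\e)$, and they vanish for $2^k>R$. By Lemma \ref{lin},
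\[
X_k(U)^p+X_k(\cK LU)^p\les\e^p\Pi_k .
\]
By \eqref{y}, $\|U\|_{\cY^2}+\|\cK LU\|_{\cY^2}\le C_0$, with $C_0$ independent of $\e$, $K$ and $\eta$.

The ball $\|u\|_{\cY^2}\le2C_0$ is complete in the metric of $\cY^0$. For small $\eta$, \eqref{small} and \eqref{nl} show that
\[
u\mapsto U+\cK(|u|^p-LU)
\]
is a contraction of this ball. Let $u$ be its fixed point. Then $u\in L^p([0,T]\times\R^n)$, because $|u|^p\in\cZ^0$.

\subsection{Finite energy}
Write $F=|u|^p-LU$ and $v=\cK F=u-U$. Extend $F$ and $v$ by zero to $t<0$, so that $u=U$ there. Let $\delta_hv(t)=v(t)-v(t-h)$ for $0<h<1$. By time translation invariance, $\delta_hv=\cK\delta_hF$. On $[0,T]$,
\[
\delta_hF=\delta_h(|u|^p)-\delta_hLU+\mathbf 1_{t<h}\,(|U|^p-LU)(t-h).
\]
The last two terms are $O(h)$ in $\cZ^0$, and $\delta_hU$ is $O(h)$ in $\cY^0$. So \eqref{small} and \eqref{nl} give
\[
\|\delta_hv\|_{\cY^0}\le C\eta\|\delta_hv\|_{\cY^0}+C_{\e,T}\,h .
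\]
The left side is finite, and we may assume $C\eta\le1/2$. Since $p>1$, weak compactness yields $v_t\in\cY^0$. By the chain rule and \eqref{nl}, $F_t\in\cZ^0$. Hence $F\in W^{1,1}(0,T;\cH^*)$, and \eqref{K} shows that $u\in C_t\cH\cap C^1_tL^2$, with the prescribed data and $Lu=|u|^p$ in $\cH^*$. Thus $u$ is an energy solution on $[0,T]$, which proves (i).

If $p>p_c$, neither $y_k$ nor the smallness of $\e$ depends on $K$. By uniqueness in the ball, the solutions for different $K$ extend one another. This proves (ii). \qed

\end{document}
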